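\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Mbar}{M^{*}}
\newcommand{\Minf}{M(\infty)}
\newcommand{\MlK}{M \backslash K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\inn}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of H\"older compactification]{A short proof of H\"older compactification \\ under pinched negative curvature \\ near infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahuaud and Marsh showed that a complete noncompact Riemannian manifold with curvature between $-b^2$ and $-a^2$ outside a compact totally convex domain $K$ has a geometric compactification with a $C^{a/b}$ structure independent of $K$. We give a short, self-contained proof. Two Jacobi field estimates bound the derivative of the transition map between two collars at infinity, and integrating this bound along three segments gives the H\"older estimate.
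\end{abstract}
\maketitle

Hyperbolic space becomes a closed ball once every geodesic ray is given an endpoint. Eberlein and O'Neill \cite{EO} showed that the same is true of any Cartan-Hadamard manifold, and their definition of an endpoint makes sense on every complete Riemannian manifold $M$. By a \textit{ray} we mean a unit speed geodesic defined on $[0,\infty)$, not necessarily minimizing. A ray is \textit{untrapped} if for each compact set it eventually stays outside that set. Two rays $\sigma, \tau$ are \textit{asymptotic} if $\sup_t d(\sigma(t),\tau(t)) < \infty$. The \textit{boundary at infinity} $\Minf$ is the set of asymptotic classes $[\sigma]$ of untrapped rays, and we put $\Mbar = M \cup \Minf$.

For a Cartan-Hadamard manifold with curvature between $-b^2$ and $-a^2$, where $0 < a \leq b$, Anderson and Schoen \cite{AS} found a natural $C^{a/b}$ structure on $\Minf$. Bahuaud and Marsh \cite{BM} extended this structure to all of $\Mbar$ and allowed $M$ to have nontrivial topology. In their work polar coordinates are replaced by normal coordinates off an \textit{essential subset}. This is a compact submanifold $K$ of full dimension, with smooth convex boundary $Y$, whose outward normal exponential map is a diffeomorphism $Y \times [0,\infty) \to \overline{\MlK}$. Our purpose is to give a simpler proof of their theorem:

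\begin{theorem}[Bahuaud-Marsh] \label{thm:main}
Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n+1$, and let $K \subset M$ be a nonempty compact $(n+1)$-dimensional submanifold with smooth boundary. Assume that:
\begin{enumerate}
\item[(i)] $K$ is totally convex, that is, it contains every geodesic arc whose two ends lie in $K$;
\item[(ii)] for some constants $0 < a \leq b$,
\begin{equation} \label{pinch}
-b^2 \leq \sec(\MlK) \leq -a^2.
\end{equation}
\end{enumerate}
Then $K$ is essential, and its normal exponential map makes $\Mbar$ a compact topological manifold with interior $M$ and boundary $\Minf$, in which every untrapped ray converges to its class. The boundary is homeomorphic to $\partial K$. Moreover, $\Mbar$ has a $C^{a/b}$ structure, and neither this structure nor the topology depends on $K$.
\end{theorem}

The last assertion has the same meaning as in \cite{BM}. Each essential subset $K$ satisfying \eqref{pinch} determines an atlas $\cA_K$ on $\Mbar$, and all transition maps in the union of these atlases are locally H\"older continuous with exponent $a/b$ (Lipschitz, when $a=b$). Taking $K$ to be a ball in a Cartan-Hadamard manifold recovers the result of Anderson and Schoen.

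The proof in \cite{BM}, on which the later papers \cite{B, BG} rely, compares distances in $M$ with distances in two hyperbolic model metrics. For this one must confine minimizing geodesics to carefully nested coordinate cylinders, and then estimate the hyperbolic law of cosines case by case. Independence of the topology is proved by a separate argument. We estimate derivatives instead. If $r$ is the distance to $K$, the map $F$ that identifies $\MlK$ with a bounded collar has derivative $O(e^{-ar})$, while its inverse has derivative $O(e^{br})$. A transition map $F_2 \circ F_1^{-1}$ therefore has derivative $O(e^{(b-a)r})$, and we integrate this along an explicit path. No model metric or covering by cylinders is needed, and independence of the topology is a corollary.

The tools are classical. The passage from growth of a derivative to H\"older continuity goes back to Hardy and Littlewood \cite{HL}. Versions of it appear in \cite[Lemma 3.8]{BG} and \cite[Lemma 2.4]{HQS}, where they serve to control compactified metrics; here we apply the idea to the transition maps. To show that $K$ is essential we lift a path, as in the Cartan-Hadamard theorem and its extensions to submanifolds \cite{He, BO}. The Jacobi field estimates are standard and occur in equivalent form in \cite{BM}, from which we also take the idea of projecting a ray onto a level set of $r$. We prove all of these steps below.

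Section \ref{sec:notation} contains the Jacobi field estimates, and Section \ref{sec:essential} shows that $K$ is essential. In Section \ref{sec:top} we identify $\Minf$ with $\partial K$ and construct $\cA_K$. Section \ref{sec:reg} gives the H\"older estimate and completes the proof.

\section{Notation and Jacobi field estimates}
\label{sec:notation}

From now on $M$ is as in Theorem \ref{thm:main}, and $K$ is a nonempty compact submanifold of full dimension that has smooth boundary $Y$ and satisfies \eqref{pinch}. As in \cite{BM} we rescale $g$ so that
\[ a \leq 1 \leq b, \]
which leaves $a/b$ unchanged. Let $\nu$ be the outward unit normal of $Y$ and let $h(v,v) = \inn{\nabla_v \nu}{v}$ for $v \in TY$. Convexity of $Y$ means $h \geq 0$. We write
\[ r = d(\cdot, K), \qquad E(y,t) = \gamma_y(t) = \exp_y(t\nu) \quad (y \in Y,\ t \geq 0). \]
By the first variation formula a shortest path from $K$ to a point outside $K$ is a normal geodesic. Hence
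\begin{equation} \label{foot}
\text{each } p \in \overline{\MlK} \text{ equals } E(z, r(p)) \text{ for some } z \in Y.
\end{equation}
The letter $C$ stands for a positive constant that may change from line to line.

The following elementary lemma will be used twice, once for Jacobi fields and once for rays.

\begin{lemma} \label{lemma:ode}
Let $f \colon [0,\infty) \to [0,\infty)$ be continuous. Suppose that wherever $f$ is positive it is smooth and satisfies $f'' \geq a^2 f$. If $f(0) > 0$ and $f'(0) \geq 0$, then $f(t)/\cosh(at)$ is nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $[0,T)$ be the maximal interval on which $f > 0$. There the function $w = f' \cosh(at) - a f \sinh(at)$ satisfies $w(0) \geq 0$ and $w' = (f'' - a^2 f)\cosh(at) \geq 0$. Thus $(f/\cosh(at))' = w/\cosh^2(at) \geq 0$. In particular $f \geq f(0)$ on $[0,T)$, so $T = \infty$.
\end{proof}

\begin{lemma} \label{lemma:jacobi}
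Suppose that $Y$ is convex and that $E(y,t) \notin K$ whenever $t > 0$. Then $E^*g = dt^2 + g_t$ for a family of metrics $g_t$ on $Y$, whose norms $|\cdot|_t$ satisfy, for all $v \in TY$:
\begin{enumerate}
\item[(a)] $|v|_t / \cosh(at)$ is nondecreasing in $t$;
\item[(b)] $|v|_t \leq C e^{bt} |v|_0$, with $C$ independent of $v$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0 \neq v \in T_yY$. The Jacobi field $J(t) = dE_{(y,t)}(v,0)$ along $\gamma_y$ has $J(0) = v$ and $J'(0) = \nabla_v \nu$. Both are orthogonal to $\nu$, so $J \perp \dot\gamma_y$ for all $t$. This gives the splitting of $E^*g$, with $|v|_t = |J(t)|$. By \eqref{pinch} the symmetric operator $R(\cdot,\dot\gamma_y)\dot\gamma_y$ on $\dot\gamma_y^{\perp}$ has eigenvalues in $[-b^2,-a^2]$, so the Jacobi equation yields
\[ \inn{J''}{J} \geq a^2 |J|^2, \qquad |J''| \leq b^2 |J|. \]

Put $f = |J|$. Where $f > 0$ we have $|f'| \leq |J'|$, and therefore
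\[ f f'' = |J'|^2 - (f')^2 + \inn{J''}{J} \geq a^2 f^2. \]
Also $f(0)f'(0) = h(v,v) \geq 0$. Lemma \ref{lemma:ode} now gives (a), and in particular $g_t$ is positive definite.

For (b), put $w = b^2|J|^2 + |J'|^2$. Then $w' \leq 4b^2 |J|\,|J'| \leq 2bw$, so $b^2 |J(t)|^2 \leq w(0) e^{2bt}$. Finally $w(0) \leq C|v|_0^2$ because $Y$ is compact.
\end{proof}

\section{Essential subsets}
\label{sec:essential}

Here we prove the first assertion of Theorem \ref{thm:main}. The idea is to lift a shortest path to $K$ through $E$; total convexity leaves only one point at which the lift can end.

\begin{theorem} \label{thm:essential}
If $K$ is totally convex, then $K$ is essential.
\end{theorem}

\begin{proof}
Suppose that $h(v,v) < 0$ for some $v \in TY$. Along the geodesic with initial velocity $v$, the signed distance to $Y$ (negative inside $K$) is $\frac12 h(v,v) t^2 + o(t^2)$. So this geodesic is in the interior of $K$ at times $\pm\epsilon$, for some small $\epsilon>0$. The same holds for a nearby geodesic whose position at time $0$ is outside $K$, which contradicts total convexity. Hence $Y$ is convex.

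Each $\gamma_y$ leaves $K$ immediately, and by total convexity it never returns. Thus
\begin{equation} \label{preimage}
E^{-1}(K) = Y \times \{0\},
\end{equation}
and Lemma \ref{lemma:jacobi} gives $E^*g \geq dt^2 + g_0$. In particular $dE$ is invertible everywhere. By \eqref{foot} and \eqref{preimage} the image of $E$ is $\overline{\MlK}$, and it remains to prove injectivity.

Let $p = E(y,t)$ with $t > 0$. Put $\ell = r(p) > 0$, choose $z$ as in \eqref{foot}, and consider the unit speed path $c(s) = E(z,\ell - s)$, $0 \leq s \leq \ell$, from $p$ to $z$. We lift $c$ through $E$, starting at $(y,t)$. A lift defined on $[0,s_0)$ has speed at most $1$ in the complete metric $dt^2 + g_0$, so it extends continuously to $s_0$. If $s_0 < \ell$, then $c(s_0) \notin K$, so the lift is in $Y \times (0,\infty)$ at time $s_0$ and a local inverse of $E$ continues it. The lift therefore exists on $[0,\ell]$, and by \eqref{preimage} it ends at $(z,0)$.

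Now $s \mapsto (z,\ell - s)$ is also a lift of $c$ ending at $(z,0)$. Since $E$ is locally injective, the set of times at which the two lifts agree is open and closed, so they coincide. Hence $(y,t) = (z,\ell)$ is the only preimage of $p$. Points of $Y$ have only one preimage by \eqref{preimage}.
\end{proof}

\section{The topological compactification}
\label{sec:top}

In this section $K$ is any essential subset satisfying \eqref{pinch}. Lemma \ref{lemma:jacobi} applies to it, and $r(E(y,t)) = t$ by \eqref{foot}. Define the diffeomorphism
\[ F \colon \MlK \to Y \times (0,1), \qquad F(E(y,t)) = (y, e^{-t}). \]
We give $Y \times [0,1]$ the product metric $g_0 + dx^2$. As $Y$ may be disconnected, we let $\delta$ denote the minimum of $1$ and the distance in this metric.

We need three consequences of Lemma \ref{lemma:jacobi}(a). Since $\frac12 e^{at} \leq \cosh(at) \leq e^{at}$,
\begin{equation} \label{contract}
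|v|_s \leq 2 e^{-a(t-s)} |v|_t \qquad (0 \leq s \leq t).
\end{equation}
Taking $s = 0$, and noting that $|d(e^{-r})| = e^{-r} \leq e^{-ar}$, we get the operator norm bound
\begin{equation} \label{dF}
|dF| \leq 2 e^{-ar}.
\end{equation}
Finally, $E^*(\Hess r) = \frac12 \partial_t g_t$ and $\partial_t |v|_t \geq a \tanh(at) |v|_t$, so on $\MlK$
\begin{equation} \label{hess}
\Hess r \geq a \tanh(ar)\, (g - dr^2).
\end{equation}

\begin{prop} \label{prop:limit}
For every untrapped ray $\sigma$ there is a point $z \in Y$ such that $F(\sigma(t)) \to (z,0)$ as $t \to \infty$ and $\sigma$ is asymptotic to $\gamma_z$.
\end{prop}

\begin{proof}
The function $u = r \circ \sigma$ tends to infinity. Discarding an initial arc of $\sigma$ does not affect the conclusion, so we may assume $u(0) > 0$ and $u'(0) \geq 0$. Where $u > 0$, \eqref{hess} gives $u'' \geq a\tanh(au)(1 - (u')^2)$, and so $f = \sinh(au)$ satisfies
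\[ f'' = a^2 \sinh(au) (u')^2 + a \cosh(au)\, u'' \geq a^2 f. \]
By Lemma \ref{lemma:ode}, $u$ is nondecreasing and $\sinh(au(t)) \geq f(0) \cosh(at)$, whence $u(t) \geq t - C$. Since also $u(t) \leq u(0) + t$,
\begin{equation} \label{linear}
|u(t) - t| \leq C \qquad (t \geq 0).
\end{equation}

Write $\sigma(s) = E(y(s), u(s))$, so that $|\dot y(s)|_{u(s)} \leq 1$. By \eqref{contract} and \eqref{linear},
\[ \int_t^\infty |\dot y(s)|_{u(t)} \, ds \leq 2\int_t^\infty e^{-a(u(s) - u(t))} \, ds \leq C \]
with $C$ independent of $t$. The case $t = 0$ shows that $y(s)$ converges to some $z \in Y$, and thus $F(\sigma(s)) \to (z,0)$. For general $t$ the first integral is the length of the curve $s \mapsto E(y(s), u(t))$, which runs from $\sigma(t)$ to $\gamma_z(u(t))$. Hence $d(\sigma(t), \gamma_z(t)) \leq C + |u(t) - t|$, which is bounded.
\end{proof}

\begin{theorem} \label{thm:top}
The formula
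\begin{equation} \label{extend}
F([\sigma]) = \lim_{t \to \infty} F(\sigma(t))
\end{equation}
extends $F$ to a bijection $\Mbar \backslash K \to Y \times [0,1)$, with $F([\gamma_y]) = (y,0)$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\tau$ be untrapped rays with $d(\sigma(t),\tau(t)) \leq B$ for all $t$. On a shortest path from $\sigma(t)$ to $\tau(t)$ we have $r \geq r(\sigma(t)) - B$. For large $t$ this path misses $K$, and \eqref{dF} gives
\[ \delta\big(F(\sigma(t)), F(\tau(t))\big) \leq 2B e^{-a(r(\sigma(t)) - B)} \longrightarrow 0. \]
So \eqref{extend} is well defined, and clearly $F([\gamma_y]) = (y,0)$. By Proposition \ref{prop:limit} every class is of the form $[\gamma_y]$. Thus $F$ maps $\Minf$ bijectively onto $Y \times \{0\}$.
\end{proof}

Let $\cA_K$ consist of the smooth charts of $M$ together with the charts $(\phi \times \mathrm{id}) \circ F$, where $\phi$ is a smooth chart of $Y$. In other words, we use $F$ to glue the collar $Y \times [0,1)$ to $M$. The resulting space is Hausdorff, because the continuous function $e^{-r}$, extended by zero, separates $M$ from $\Minf$. It is compact, being the union of $\{r \leq 1\}$ and $F^{-1}(Y \times [0,e^{-1}])$. So $\cA_K$ makes $\Mbar$ a compact smooth manifold with interior $M$ and boundary $\Minf \approx Y$, and by \eqref{extend} every untrapped ray converges to its class. This is the compactification of \cite{BM}: the normal coordinate used there is $\tanh(r/2) = (1-x)/(1+x)$, a smooth reparametrization of our $x = e^{-r}$.

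\section{Regularity of the compactification}
\label{sec:reg}

Let $K_1$ and $K_2$ be essential subsets satisfying \eqref{pinch}, and mark the associated objects with subscripts. With $D = \diam(K_1 \cup K_2)$ we have $|r_1 - r_2| \leq D$. Put $x_0 = e^{-D-1}$. The set $\{r_1 \geq D+1\}$ misses $K_2$, so the transition map
\[ \psi = F_2 \circ F_1^{-1} \colon Y_1 \times [0,x_0] \to Y_2 \times [0,1) \]
is defined, and it is smooth where $x > 0$.

\begin{prop} \label{prop:holder}
There is a constant $C$ such that
\[ \delta_2(\psi(P), \psi(Q)) \leq C\, \delta_1(P,Q)^{a/b} \]
for all $P, Q \in Y_1 \times [0,x_0]$.
\end{prop}

\begin{proof}
For $x > 0$ we have $F_1^{-1}(y,x) = E_1(y, -\log x)$. The derivative of this map in $x$ has length $x^{-1}$, and its derivative along $Y_1$ has norm at most $Cx^{-b}$ by Lemma \ref{lemma:jacobi}(b). At the image point, \eqref{dF} gives $|dF_2| \leq 2e^{-ar_2} \leq 2e^{aD} x^a$. By the chain rule, and since $b \geq 1$,
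\begin{equation} \label{dpsi}
|\partial_x \psi| \leq C x^{a-1}, \qquad |d\psi| \leq C x^{a-b}.
\end{equation}
Moreover $\psi(y,x) \to \psi(y,0)$ as $x \to 0$ for each fixed $y$. This is \eqref{extend} for $F_2$, applied to the ray $t \mapsto E_1(y,t)$.

Let $P \neq Q$ and set $\eta = \delta_1(P,Q)^{1/b}$. Since $\delta_2 \leq 1$, we may assume $\eta < x_0$. Let $P'$ and $Q'$ be the images of $P$ and $Q$ under the map $(y,x) \mapsto (y, \max\{x,\eta\})$. We travel from $P$ to $Q$ by way of $P'$ and $Q'$.

The segment from $P$ to $P'$ is either a point or a vertical segment in $\{x \leq \eta\}$. By the first estimate in \eqref{dpsi}, together with the limit above in case $P$ lies on $\{x=0\}$,
\[ \delta_2(\psi(P),\psi(P')) \leq C \int_0^\eta x^{a-1}\,dx \leq C\eta^a. \]
The same bound holds for $Q$ and $Q'$.

Next, $\delta_1(P',Q') \leq \delta_1(P,Q) = \eta^b < 1$, so $P'$ and $Q'$ are joined by a geodesic of the product metric of length at most $\eta^b$. Along it $x$ is an affine function, so it stays in $Y_1 \times [\eta, x_0]$. By the second estimate in \eqref{dpsi},
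\[ \delta_2(\psi(P'),\psi(Q')) \leq C \eta^{a-b} \eta^b = C\eta^a. \]
Adding the three bounds gives $\delta_2(\psi(P),\psi(Q)) \leq C\eta^a = C\,\delta_1(P,Q)^{a/b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:essential}, $K$ is essential, and Section \ref{sec:top} provides the compactification, with atlas $\cA_K$ and boundary homeomorphic to $\partial K$. Let $K_1$ and $K_2$ be any two essential subsets satisfying \eqref{pinch}. The identity map $(\Mbar, \cA_{K_1}) \to (\Mbar, \cA_{K_2})$ is smooth on $M$, and near $\Minf$ it is represented by $\psi$. In a chart, $\delta_j$ is locally comparable to Euclidean distance. So Proposition \ref{prop:holder} shows that the identity map is continuous, and locally H\"older with exponent $a/b$ in charts. Exchanging $K_1$ and $K_2$ gives the same for its inverse. The two topologies therefore agree, and the union of all the atlases $\cA_K$ is a $C^{a/b}$ atlas on $\Mbar$.
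\end{proof}

\end{document}
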